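\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cat}{\langle M\rangle^{\otimes}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solution algebras and their points]{Solution algebras and their
points: an elementary proof of Andr\'e's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Andr\'e's anti-equivalence between the
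\emph{solution algebras} of a differential module and the \emph{affine
quasi-homogeneous varieties} under its Galois group. The variety attached to
a solution algebra is the set of its homomorphisms to the Picard--Vessiot
algebra, and the dense orbit consists of the injective ones.

The proof works over any simple differential ring whose constants form an
algebraically closed field of characteristic zero, with no integrability
assumption. It uses no Tannakian theory and presupposes no theorem of
differential Galois theory.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a linear differential equation with Picard--Vessiot algebra $P$ and
Galois group $G$. Andr\'e \cite{A2} discovered that the finitely generated
differential subalgebras of $P$, the \emph{solution algebras}, are classified
by the affine $G$-varieties with a dense orbit.

His proof transports the question to the representations of $G$. It relies on
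the existence and uniqueness of neutral fiber functors (cf.\ \cite{D}), on
Tannaka duality and its extension to ind-objects, and on the comparison of
fiber functors with Picard--Vessiot algebras carried out in \cite{A1}. The
one other proof known to us, due to Nagy and Szamuely \cite{NS}, extends this
method to general tensor categories and has the same Tannakian foundations.

\medskip
Here we attach to a solution algebra $S$ the set
\[
 Z(S)=\Hom(S,P)
\]
of its differential homomorphisms to $P$. The group $G=Z(P)$ acts on it by
composition. For instance, take the equation $y'=y$ over $K=\mathbb C(t)$,
and $S=K[e^{2t},e^{3t}]$. A homomorphism $S\to P$ multiplies the two
generators by constants $a,b$ with $a^3=b^2$. So $Z(S)$ is a cuspidal cubic,
and the cusp is the only non-injective homomorphism.

The proof rests on reading a tensor $\sum p_i\otimes s_i\in P\otimes S$ as
the function $z\mapsto\sum p_i\,z(s_i)$ on $Z(S)$. The constant tensors are
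the regular functions, and \emph{a tensor is determined by its values}. The
first fact shows that $z$ is injective exactly when its orbit is dense. The
second, applied to $S=P$, recovers algebras from varieties in a few lines
(Proposition~\ref{dict}). This step takes the place of Tannaka duality.

The correspondence is proved in \S\ref{s3}. The preliminaries, including the
construction of $P$, are proved in \S\ref{s2}. Beyond basic facts on flat and
projective modules, these two sections use the Nullstellensatz, Chevalley's
theorem on the image of a morphism, and the reducedness of tensor products of
fields in characteristic zero.

\medskip
The theorems are Andr\'e's, and the tools are classical. Our contribution is
the way they are combined. The functor $\Hom(-,P)$ imitates Grothendieck's
form of Galois theory, of which differential versions have been obtained by
categorical descent by Janelidze \cite{J} and by Toma\v si\'c and Noohi
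\cite{TN}. The constants of $P\otimes P$ are the basis of Takeuchi's
Hopf-algebraic approach \cite{T} (see also \cite{AM,Ko}, and \cite{Ma} over
simple rings). Proposition~\ref{embed} adapts the usual proof of the
uniqueness of Picard--Vessiot rings, and Proposition~\ref{dict} is a variant
of the descent of $G$-stable ideals in the usual proof of the torsor theorem;
for both, see \cite[Ch.~1]{PS}.

\section{Statement of the results}\label{s1}

\subsection{Differential rings and modules}
Fix a set $\Delta$. A \emph{differential ring} is a commutative ring on which
each $\partial\in\Delta$ acts as a derivation. A \emph{differential module}
over it is a module on which each $\partial$ acts additively, subject to the
Leibniz rule. The operators need not commute. The elements of $E$ killed by
all of them are its \emph{constants}, and form a subgroup $E^\Delta$. A
differential ring is \emph{simple} if it has exactly two differential ideals.

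Throughout, $R$ is a simple differential ring such that $C=R^\Delta$ is an
algebraically closed field of characteristic $0$, and $M$ is a differential
module, finitely generated over $R$. We write $\cat$ for the class of
subquotients of finite direct sums of modules
$M^{\otimes i}\otimes(M^\vee)^{\otimes j}$, $i,j\ge0$. Unmarked tensor
products are over $R$. Homomorphisms of differential algebras and modules are
$R$-linear and commute with $\Delta$.

This includes the generalized differential rings $(R,\,d\colon R\to\Omega)$
of \cite{A2}, where $\Omega$ is projective of finite rank. Indeed, put
$\Delta=\Omega^\vee$. A connection is then a differential module structure
which is $R$-linear in $\partial$, and this linearity passes to sums, tensor
products, duals, subquotients and fractions.

\subsection{Picard--Vessiot algebras}
A \emph{solution} of a differential module $N$ in a differential $R$-algebra
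$S$ is a homomorphism $v\colon N\to S$. Solutions form a $C$-vector space
$\Sol(N,S)$. We say that $v$ \emph{generates} $S$ if $S=R[v(N)]$.

A \emph{Picard--Vessiot algebra} for $M$ is a simple differential $R$-algebra
$P$ with $P^\Delta=C$, such that the $P$-modules $P\otimes M$ and
$P\otimes M^\vee$ are spanned by their constants, and such that $P$ is
generated by the values of the solutions of $M$ and $M^\vee$. We shall see
that $P$ exists, is unique up to isomorphism and is a domain, and that
$G=\Aut(P/R)$ is a linear algebraic group over $C$. The quotient fields of
$R$ and $P$ are denoted by $K$ and $K'$.

\subsection{Solution algebras}
\begin{defn}[{\cite[3.1.1]{A2}}]
A \emph{solution algebra} is a differential $R$-algebra which is generated by
a solution of some $N\in\cat$, is a domain, and has a quotient field with
constant field $C$. Such a quotient field is called a \emph{solution field}.
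\end{defn}

Varieties are reduced, possibly reducible, and identified with their sets of
$C$-points. A $G$-variety is \emph{quasi-homogeneous} if it has a dense
orbit; morphisms are all equivariant morphisms. In the following theorem,
items (1)--(7) are Theorem~1.4.2 of \cite{A2}, and items (8)--(10) are the
remaining assertions of its Theorem~3.2.1.

\begin{thm}[Andr\'e]\label{main}
Let $S$ be a solution algebra and $Z(S)=\Hom(S,P)$.
\begin{enumerate}
\item Up to isomorphism, the solution algebras are the finitely generated
differential subalgebras of $P$.
\item Every embedding of the quotient field of $S$ in $K'$ maps $S$ into $P$.
\item $Z(S)$ is an affine $G$-variety with coordinate ring
$(K'\otimes S)^\Delta$. If $S\subset P$ is generated by $v\in\Sol(N,P)$, then
$Z(S)\cong\overline{Gv}\subset\Sol(N,P)=\Sol(N,K')$. The functor $Z$ is an
\emph{anti-equivalence} from solution algebras to affine quasi-homogeneous
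$G$-varieties.
\item For a closed subgroup $H$ of $G$, the ring $P^H$ is a solution algebra
exactly when $C[G/H]$ is finitely generated.
\item Let $S\subset P$ be generated by $v$, with stabilizer $H$. Then $S$ is
simple exactly when $Gv$ is closed, and in this case $S=P^H$.
\item Let $L\subset K'$ be a solution field, and let $\bar H$ be the image of
$H=\Aut(K'/L)$ in the quotient $\bar G$ of $G$ by its unipotent radical.
There is only one solution algebra with quotient field $L$ exactly when
$\bar H$ is reductive and of finite index in $N_{\bar G}(\bar H)$. That
algebra is then simple.
\item $\Spec S$ is isomorphic to $Z(S)_R$, \'etale locally on $\Spec R$.
\item The solution algebras contained in $P$ correspond bijectively to the
isomorphism classes of pairs $(Y,y)$, where $Y$ is an affine $G$-variety and
$y\in Y$ has dense orbit.
\item The differential ideals of $S$ correspond bijectively to the closed
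$G$-stable subschemes of $Z(S)$.
\item If $S\subset P$, then $P$ is smooth over $S$. It is faithfully flat
over $S$ $\Leftrightarrow$ $S$ is simple $\Leftrightarrow$ $Z(S)$ is
homogeneous.
\end{enumerate}
\end{thm}

Item (6) is the translation of a theorem on algebraic groups, due to Luna and
to Arzhantsev and Tennova. As in \cite{A2}, we quote that theorem
(see \ref{six}). No other item depends on it.

\subsection{Solution fields}
A closed subgroup $H$ of $G$ is \emph{observable} if it is the stabilizer of
a vector in a finite-dimensional rational $G$-module. This is equivalent to
$G/H$ being quasi-affine \cite[Th.~2.1]{G}. On the way to item (6), we
recover Theorem~1.2.2 of \cite{A2}.

\begin{thm}[Andr\'e]\label{fields}
Every solution field embeds in $K'$. The solution fields inside $K'$ are the
fields $L=(K')^H$ with $H$ observable. For such $L$, the group $H$ equals
$\Aut(K'/L)$, it is the stabilizer of any solution generating $L$, and
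$\Aut(L/K)=N_G(H)/H$.
\end{thm}

\section{Simple differential rings. A reminder with proofs}\label{s2}

\subsection{}
The four lemmas of this subsection are known: see \cite[Lemma~1.17]{PS},
\cite[\S\S2.1, 2.2]{A2} and \cite{Ma}. The use of Taylor series in the second
goes back at least to \cite{S}. For projectivity criteria by exterior powers,
as in the third, see \cite{V}.

Call a differential module \emph{trivial} if it is spanned by its constants.

\begin{lemma}\label{triv}
Let $A$ be a simple differential ring and $E$ a differential $A$-module. Then
$k=A^\Delta$ is a field, and $A\otimes_kE^\Delta\to E$ is injective. If $E$
is trivial, so are its differential quotients and submodules.
\end{lemma}

\begin{proof}
A non-zero constant generates a differential ideal, so it is a unit, and its
inverse is constant. Suppose that $\sum_{i=1}^na_ie_i=0$ is a shortest
non-trivial relation among $k$-independent constants $e_i$. The first
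coefficients of all relations among $e_1,\dots,e_n$ form a non-zero
differential ideal, so we may take $a_1=1$. Each $\partial$ then shortens the
relation. Hence all $a_i$ lie in $k$, a contradiction.

If $E$ is trivial, so is any quotient $E/F$. The map $E\to E/F$ is then the
scalar extension of $E^\Delta\to(E/F)^\Delta$, so its kernel is
$F=A\otimes_kF^\Delta$.
\end{proof}

\begin{lemma}\label{domain}
A simple differential ring $A\supset\mathbb Q$ is a domain, and its quotient
field has no new constants.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime and $\partial\in\Delta$. The kernel of
the ring homomorphism $A\to(A/\mathfrak p)[[t]]$,
$a\mapsto\sum\partial^n(a)t^n/n!$, is a prime contained in $\mathfrak p$, so
it equals $\mathfrak p$. Thus $\mathfrak p$ is a differential ideal, and
$\mathfrak p=0$. If $c$ is a constant fraction, $\{a\in A: ac\in A\}$ is a
non-zero differential ideal, so $c\in A$.
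\end{proof}

\begin{lemma}\label{proj}
A finitely generated differential module $E$ over a simple differential ring
$A$ is projective.
\end{lemma}

\begin{proof}
Let $r$ be maximal with $\bigwedge^rE\ne0$. The annihilator of $\bigwedge^rE$
is a proper differential ideal, hence zero; by finite generation, it stays
zero after localization. Since $\bigwedge^{r+1}E=0$, Nakayama's lemma shows
that $E$ is generated by $r$ elements $e_1,\dots,e_r$ on a neighborhood of
any given prime. There, a relation $\sum a_ie_i=0$ implies that each $a_i$
kills the generator $e_1\wedge\dots\wedge e_r$ of $\bigwedge^rE$, so $a_i=0$.
Hence $E$ is locally free of rank $r$.
\end{proof}

In particular, differential submodules of $E$ are direct summands as
$A$-modules. So the members of $\cat$ are finitely generated and projective,
and $\cat$ is stable under tensor products.

\begin{lemma}\label{const}
Let $L$ be a differential field with constant field $C$. Every non-zero
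differential $L$-algebra of finite type has a simple quotient $T$ with
$T^\Delta=C$.
\end{lemma}

\begin{proof}
Let $T$ be the quotient by a maximal differential ideal, and suppose that $c$
lies in the field $T^\Delta$ but not in $C$. The powers of $c$ are linearly
independent over $C$, hence over $L$ by Lemma~\ref{triv}. So
$c\colon\Spec T\to\mathbb A^1_L$ is dominant, and by Chevalley's theorem it
misses only finitely many points. But it misses every $a\in C$, because $c-a$
is a unit.
\end{proof}

\subsection{}\label{PV}
We now construct a Picard--Vessiot algebra. Let $A_\partial$ be the matrix of
$\partial$ in a basis of $K\otimes M$. Let $X$ be a square matrix of
indeterminates, put $\partial X=XA_\partial$, and let $T$ be a simple
quotient of $K[X,1/\det X]$ with constants $C$. The rows of $X$ give a basis
$(v_i)$ of $T\otimes M^\vee=\Hom_R(M,T)$ made of constants, that is, of
solutions of $M$. The dual basis $(w_i)$ of $T\otimes M$ consists of
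solutions of $M^\vee$. Let $P\subset T$ be the $R$-algebra generated by the
values of the $v_i$ and $w_i$. The identities $m=\sum v_i(m)w_i$ and
$\mu=\sum w_i(\mu)v_i$, for $m\in M$ and $\mu\in M^\vee$, show that
$P\otimes M$ and $P\otimes M^\vee$ are trivial. Since $K\cdot P=T$, a
non-zero differential ideal of $P$ meets $R\setminus\{0\}$, so it contains
$1$. Thus $P$ is a Picard--Vessiot algebra.

\subsection{}\label{flat}
From now on $P$ is any Picard--Vessiot algebra for $M$. Put
$N_0=M\oplus M^\vee$. By Lemma~\ref{triv}, $V_0=\Sol(N_0,P)$ has dimension
$m=2\rk M$. A basis of $V_0$ defines a solution $u\colon N_0^m\to P$ which
generates $P$.

An algebra generated by a solution of $N\in\cat$ is the increasing union of
the images of $\Sym^{\le k}N$, which belong to $\cat$. Therefore \emph{every
differential subquotient of $P$ is an increasing union of members of $\cat$}.
In particular $P$ and $P/R$ are flat, so \emph{$P$ is faithfully flat over
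$R$}.

By flatness and Lemma~\ref{triv}, $P\otimes N$ is trivial for every
$N\in\cat$. That is, $P\otimes N=P\otimes_CW$, where $W=(P\otimes N)^\Delta$
is finite-dimensional. For any differential ring $T\supset P$ with
$T^\Delta=C$, the $P$-linear homomorphisms $P\otimes_CW\to T$ are given by
the linear forms $W\to C$. Hence
\begin{equation}\label{sol}
 \Sol(N,T)=W^\vee=\Sol(N,P).
\end{equation}
In other words, all solutions of $N$ in $T$ take their values in $P$.

\section{Solution algebras and their varieties of points}\label{s3}

\subsection{}
We first place solution algebras inside $P$.

\begin{prop}\label{embed}
Every solution algebra embeds in $P$. Every finitely generated differential
subalgebra of $P$ is a solution algebra.
\end{prop}

\begin{proof}
Let $S$ be a solution algebra with quotient field $L$. By Lemma~\ref{const},
$L\otimes P$ has a simple quotient $T$ with constants $C$. Being simple, $L$
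and $P$ embed in $T$, and there $S\subset P$ by \eqref{sol}.

Conversely, by \ref{flat}, a finitely generated differential subalgebra of
$P$ is generated by a submodule belonging to $\cat$. The other two conditions
follow from Lemma~\ref{domain}, applied to $P$.
\end{proof}

\begin{rem}\label{unique}
Let $P_1$ be a solution algebra in which $N_0$ has $m$ solutions independent
over $C$. An embedding $P_1\to P$ maps them to a basis of $V_0$, so it is
surjective. Thus $P$ is unique up to isomorphism, and it agrees with the
algebra generated by the solutions in a classical Picard--Vessiot field.
Moreover every endomorphism of $P$, being injective by simplicity, is an
automorphism: $Z(P)=G$.
\end{rem}

\subsection{}
Let $S$ be a solution algebra and $Z=Z(S)$. The \emph{value} of
$x=\sum p_i\otimes s_i\in P\otimes S$ at $z\in Z$ is
$x(z)=\sum p_i\,z(s_i)\in P$. It lies in $C$ if $x$ is a constant.

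\begin{prop}\label{points}
\begin{enumerate}
\item Evaluation makes $Z$ an affine variety with coordinate ring
$C[Z]=(P\otimes S)^\Delta$, and
\begin{equation}\label{iso}
 P\otimes S=P\otimes_CC[Z].
\end{equation}
\item If $v\colon N\to S$ generates $S$, with $N\in\cat$, then
$z\mapsto z\circ v$ is a closed immersion $Z\to\Sol(N,P)$.
\item A homomorphism $f\colon S\to S_1$ of solution algebras induces a
morphism $Z(f)\colon Z(S_1)\to Z(S)$, whose comorphism is the restriction of
$1\otimes f$. It is dominant if and only if $f$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=(P\otimes S)^\Delta$. The algebra $P\otimes S$ is a quotient of
$P\otimes\Sym N=P\otimes_C\Sym W$. So it is trivial, it equals
$P\otimes_CA$, and $A$ is a quotient of $\Sym W$, the coordinate ring of
$\Sol(N,P)$. If $L$ is the quotient field of $S$, flatness of $P$ gives
$A\subset P\otimes S\subset K'\otimes_KL$, so $A$ is reduced. Homomorphisms
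$S\to P$ are the same as $P$-linear homomorphisms $P\otimes_CA\to P$, that
is, as $C$-algebra maps $A\to C$. This proves (1) and (2).

For (3), $1\otimes f$ is the scalar extension both of $f$ and of
$C[Z(S)]\to C[Z(S_1)]$. By faithful flatness, one of these two maps is
injective if and only if the other is.
\end{proof}

For any $P$-module $F$, \eqref{iso} gives $F\otimes S=F\otimes_CC[Z]$, which
is a space of $F$-valued functions on $Z$. So a tensor is determined by its
values:
\begin{equation}\label{values}
 \sum e_i\otimes s_i=0\ \text{ in }F\otimes S
 \iff \sum z(s_i)\,e_i=0\ \text{ for all }z\in Z.
\end{equation}

\begin{cor}\label{orbit}
$G$ is a linear algebraic group, and $Z(S)$ is a quasi-homogeneous
$G$-variety. A point $z$ has dense orbit if and only if it is injective.
\end{cor}

\begin{proof}
By \ref{points}\,(2), applied to $u$, the group $G=Z(P)$ is closed in
$V_0^m=\End V_0$, so it is a closed subgroup of $GL(V_0)$. For $z\in Z(S)$,
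\emph{the orbit map $g\mapsto g\circ z$ is $Z(z)$}. Hence it is a morphism,
dominant exactly when $z$ is injective. Injective points exist by
Proposition~\ref{embed}.

Every $v\in\Sol(N,P)$ generates a solution algebra, so its orbit map is a
morphism too. The linear action of $G$ on $\Sol(N,P)$ is therefore rational,
and $Z(S)$ is a closed $G$-subvariety of such a representation.
\end{proof}

\subsection{}
We now return from varieties to algebras.

\begin{prop}\label{dict}
Let $S$ be a solution algebra and $Z=Z(S)$. The relation
\[
 P\otimes E=P\otimes_CB\qquad\text{inside }P\otimes S
\]
is a bijection between differential submodules $E\subset S$ and $G$-stable
subspaces $B\subset C[Z]$. One has $E=\{s:1\otimes s\in P\otimes_CB\}$.
Moreover $E$ is an ideal, a subalgebra, or a finitely generated subalgebra if
and only if $B$ is.
\end{prop}

\begin{proof}
Let $G$ act on $P\otimes S$ through the first factor. Then
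$(gx)(z)=g\bigl(x(g^{-1}z)\bigr)$, so this extends the natural action on
$C[Z]$. Given $E$, the space $B=(P\otimes E)^\Delta$ is $G$-stable, and it
satisfies the relation by Lemma~\ref{triv}.

Given $B$, put $F=(P\otimes S)/(P\otimes_CB)$. Let $\pi\colon S\to F$ send
$s$ to the class of $1\otimes s$, and let $E=\ker\pi$, a differential
submodule. For $x=\sum p_i\otimes s_i$ we have
\begin{align*}
 x\in P\otimes E
 &\iff \textstyle\sum\pi(s_i)\otimes p_i=0\ \text{ in }F\otimes P\\
 &\iff \textstyle\sum g(p_i)\,\pi(s_i)=0\ \text{ for all }g\in G\\
 &\iff gx\in P\otimes_CB\ \text{ for all }g\in G.
\end{align*}
The first step is the flatness of $P$, and the second is \eqref{values} for
the solution algebra $P$. Since $P\otimes_CB$ is $G$-stable, we get
$P\otimes E=P\otimes_CB$.

As $P$ is faithfully flat over $R$ and over $C$, each of $E$ and $B$
determines the other, and the three listed properties can be tested after
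extension of scalars to $P$.
\end{proof}

\begin{thm}\label{equiv}
The functor $Z$ is an anti-equivalence from solution algebras to affine
quasi-homogeneous $G$-varieties. Sending $S\subset P$ to $Z(S)$, pointed by
the inclusion, gives the bijection of Theorem~\ref{main}\,(8).
\end{thm}

\begin{proof}
\emph{Objects.} Through the orbit map $g\mapsto gy$, a pair $(Y,y)$ up to
(unique) isomorphism is the same as a finitely generated $G$-stable
subalgebra $C[Y]\subset C[G]$. By Propositions \ref{dict} and \ref{embed},
these subalgebras correspond bijectively to the solution algebras
$S\subset P$, by the rule $C[Y]=(P\otimes S)^\Delta=C[Z(S)]$.

\emph{Morphisms.} Let $\varphi\colon Z(S_1)\to Z(S)$ be a $G$-morphism. We
may assume that $S_1\subset P$. Let $\iota$ be the inclusion, and put
$z=\varphi(\iota)\colon S\to P$. Since $\iota$ has dense orbit, a
homomorphism $f\colon S\to S_1$ induces $\varphi$ if and only if
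$\iota\circ f=z$. So there is at most one such $f$, and it exists if
$z(S)\subset S_1$. Now the orbit maps satisfy $Z(z)=\varphi\circ Z(\iota)$.
Hence $1\otimes z$ maps $C[Z(S)]$ into $C[Z(S_1)]$, and by \eqref{iso} it
maps $P\otimes S$ into $P\otimes S_1$. Faithful flatness gives
$z(S)\subset S_1$.
\end{proof}

\section{Solution fields and stabilizers}\label{s4}

\subsection{}
From here on we use standard facts on actions in characteristic zero: an
orbit is open in its closure, and the orbit map is smooth onto it and
identifies it with the quotient of $G$ by the stabilizer. Note also that
$G=\Aut(K'/K)$, since automorphisms of $K'/K$ preserve $P$ by \eqref{sol}.

\begin{prop}\label{fixed}
Let $S\subset P$ be a solution algebra generated by $v$, with quotient field
$L$, and let $H$ be the stabilizer of $v$. Then $H=\Aut(K'/L)$ and
$L=(K')^H$.
\end{prop}

\begin{proof}
To fix $v$ is to fix $L$ pointwise, which gives the first equality and
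$L\subset(K')^H$. Let $\mathfrak m\subset C[Z(S)]$ be the ideal of the
inclusion $\iota$. The kernel of evaluation at $\iota$ on $P\otimes S$ is
generated by $\mathfrak m$, and also by the elements $s\otimes1-1\otimes s$,
$s\in S$. The scheme-theoretic fiber of $G\to Z(S)$ over $\iota$ is $H$, so
\[
 P\otimes_SP=P\otimes_C\bigl(C[G]/\mathfrak m\,C[G]\bigr)=P\otimes_CC[H].
\]
Let $a/b\in(K')^H$, with $a,b\in P$. The value of $a\otimes b-b\otimes a$ at
$h\in H$ is $a\,h(b)-b\,h(a)=0$. So this tensor vanishes in $P\otimes_SP$,
hence in $K'\otimes_LK'$. This means that $a/b\in L$.
\end{proof}

\begin{lemma}\label{shrink}
If a solution algebra $S\subset P$ is not simple, it strictly contains a
solution algebra with the same quotient field.
\end{lemma}

\begin{proof}
Let $I$ be a non-zero proper differential ideal, so that $I\cap R=0$. If
$R+I^2=S$, then $I=I^2$, and $K\otimes I$ is a non-zero proper idempotent
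ideal of the noetherian domain $K\otimes S$, which is impossible. Now let
$s_1,\dots,s_n$ generate $S$, and let $0\ne a\in I^2$. By \ref{flat}, the
elements $a,as_1,\dots,as_n$ lie in a submodule of $I^2$ belonging to $\cat$.
This submodule generates the required algebra inside $R+I^2$.
\end{proof}

\section{Proof of the theorems of \S\ref{s1}}

\subsection{Proof of Theorem \ref{fields}}
Solution fields embed in $K'$ by Proposition~\ref{embed}, and the solution
algebras inside $K'$ lie in $P$ by \eqref{sol}. The stabilizer of a solution
is observable. Conversely, Theorem~\ref{equiv}, applied to the closure of the
orbit of a vector, shows that every observable subgroup is the stabilizer of
a solution. Proposition~\ref{fixed} now gives everything except the last
formula.

Let $L$ be the quotient field of $S\subset P$. By \eqref{sol}, an
automorphism of $L/K$ restricts to an injective homomorphism $S\to P$. This
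point of $Z(S)$ lies in the unique dense orbit, so the automorphism is
induced by some $g\in G$. Finally, $g(L)=L$ if and only if $gHg^{-1}=H$.
\qed

\subsection{Proof of Theorem \ref{main}}\label{six}
(1) is Proposition~\ref{embed}, and (2) follows from \eqref{sol} with $T=K'$.

\smallskip
(3) and (8) follow from \ref{points}, \ref{orbit} and \ref{equiv}, since
$(K'\otimes S)^\Delta=(K'\otimes_CC[Z(S)])^\Delta=C[Z(S)]$. Item (9) is part
of Proposition~\ref{dict}.

\smallskip
(4) For $q\in P$, the tensor $1\otimes q$ is the function $g\mapsto g(q)$ on
$G$. It is invariant under right translation by $H$ if and only if
$q\in P^H$. So $P^H$ corresponds to $C[G]^H=C[G/H]$ in
Proposition~\ref{dict}, and one is finitely generated if and only if the
other is.

\smallskip
(5) By (9), $S$ is simple if and only if $\overline{Gv}$ has no non-empty
proper closed $G$-stable subscheme. As $Gv$ is open in the reduced scheme
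$\overline{Gv}$, this means that $Gv=\overline{Gv}$. In that case
$C[Z(S)]=C[G/H]$ inside $C[G]$, so $S=P^H$ by the proof of (4).

\smallskip
(6) By (2), (8) and Proposition~\ref{fixed}, the solution algebras with
quotient field $L$ correspond to the pairs $(Y,y)$ in which $y$ has
stabilizer $H$, that is, to the affine embeddings of $G/H$. There is at least
one. If all of these algebras are simple, they all equal $P^H$ by (5). If one
is not simple, there are at least two by Lemma~\ref{shrink}. So uniqueness
holds exactly when $G/H$ is \emph{affinely closed}: it is affine, and is its
own only affine embedding. We conclude by the following theorem, proved in
\cite{L} for reductive $G$ and in \cite{AT} in general: \emph{for a closed
subgroup $H$ of a linear algebraic group $G$ over $C$, the space $G/H$ is
affinely closed if and only if $\bar H$ is reductive and
$N_{\bar G}(\bar H)/\bar H$ is finite.}

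\smallskip
(7) The algebra $P\otimes P=P\otimes_CC[G]$ is smooth over $P$. Smoothness
descends along faithfully flat ring maps \cite[17.7.3]{EGA}, so
$\Spec P\to\Spec R$ is smooth and surjective. It therefore has sections
\'etale locally \cite[17.16.3]{EGA}. Pull back \eqref{iso} along these
sections.

\smallskip
(10) After the faithfully flat base change $S\to P\otimes S$, the inclusion
$S\to P$ becomes $P\otimes_CC[Z(S)]\to P\otimes_CC[G]$. This is a base change
of the orbit map $G\to Z(S)$, which is smooth, and is surjective exactly when
$Z(S)$ is homogeneous. Descent and (5) complete the proof.
\qed

\subsection{Final remarks}
(1) Proposition~\ref{dict} gives an explicit inverse to the correspondence.
The solution algebra of $(Y,y)$ consists of those $q\in P$ for which
$gy\mapsto g(q)$ is well defined and extends to a regular map from $Y$ to a
finite-dimensional $C$-subspace of $P$.

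\smallskip
(2) In \cite{A2}, item (7) is stated for $R$ finitely generated over $C$.
The proof above does not use this hypothesis.

\smallskip
(3) Characteristic zero is essential to the method, because \eqref{values}
needs $(P\otimes S)^\Delta$ to be reduced. For iterative derivations in
positive characteristic, $C$-points no longer suffice, and we refer to the
scheme-theoretic treatment in \cite{NS}.

\end{document}
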